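\documentclass[a4paper,12pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{center}
\textbf{Modified Ricci flow and the entropy of Marder's space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{abstract}
A sharp upper bound is proved for the horizon area of axisymmetric spaces of non-negative scalar curvature which are periodic along the axis and approach Marder's cylindrically symmetric space. It assigns to Marder's space an entropy, in closed form, for every value $0<c<1$ of the mass parameter. The only space attaining the bound is a fixed point of the modified Ricci flow, the periodic Schwarzschild black hole.
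\end{abstract}

\section*{Introduction:}
Under the Ricci flow (RF), a Riemannian metric changes with a parameter $\tau$ according to $\partial_\tau g_{\mu\nu}=-2R_{\mu\nu}$. To connect this flow with black hole entropy, Samuel and Roy Chowdhury \cite{SR} introduced a scalar diffusivity $f$ and proposed the modified RF
\begin{equation}\label{flow}
\frac{\partial g_{\mu\nu}}{\partial\tau}=-2fR_{\mu\nu}+2D_\mu D_\nu f,\qquad \frac{\partial f}{\partial\tau}=D^2f .
\end{equation}
Its fixed points obey
\begin{equation}\label{fix}
fR_{\mu\nu}=D_\mu D_\nu f,\qquad D^2f=0,
\end{equation}
which are the static vacuum equations with lapse $f$. In the asymptotically flat case the link with entropy is a theorem. By the Riemannian Penrose inequality \cite{RPI}, the Schwarzschild fixed point has the largest horizon area among all spaces of non-negative scalar curvature with the same mass.

Chatterjee and Banerjee \cite{CB} took up the asymptotically non-flat case. They showed that Marder's space \cite{Ma} satisfies (\ref{fix}) with $f=r^c$, and gave an inequality for the rate of change of an area at $c=\frac12$. They left open whether this space has an entropy at all. Solutions of (\ref{fix}) with a regular horizon and Marder (that is, Levi-Civita or Kasner) asymptotics were constructed by Myers and by Korotkin and Nicolai \cite{MKN}. Their area and surface gravity were computed by Frolov and Frolov \cite{FF}. Reiris \cite{Re} determined the possible topologies and asymptotics of static vacuum black holes, and Reiris and Peraza \cite{RP} classified those with a circle symmetry. These works concern the fixed points themselves. We know of no earlier result showing that such a fixed point maximises the entropy among spaces which need be neither static nor empty.

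We prove this for axisymmetric spaces, with any number of horizons and for every $0<c<1$, and we evaluate the maximum. The result is a sharp Penrose inequality for an asymptotically Marder space.

The proof rests on an identity of the kind introduced by Brill \cite{Br}. For asymptotically flat data with a horizon, such identities give a bound which depends on the length of the horizon in Weyl coordinates \cite{GH}. That obstacle was recently removed, for a connected horizon in an asymptotically flat space, by the conformal cut lemma of \cite{OA}. The lemma turns a lower bound for lengths into a pointwise bound on a boundary of prescribed capacity. We need a periodic version with several components and prescribed total harmonic measure, and we prove it in full by Beurling's method of supersolutions \cite{Be}. A rearrangement inequality then selects a single horizon.

\section*{The Entropy function:}
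A time slice of Marder's solution has the metric
\begin{equation}\label{marder}
ds^2=B^2r^{2c(c-1)}(dr^2+dz^2)+r^{2(1-c)}d\phi^2 .
\end{equation}
We take $0<c<1$ and $B>0$, and give the cylinder a finite height by identifying $z$ with $z+L$.

Let $\Sigma$ be $\RR^2\times S^1$ with $n\geq1$ open balls removed. The balls are centred on the axis and have disjoint closures. Put $H=\partial\Sigma$. A smooth rotationally invariant metric on $\Sigma$ can be written, off the axis, as
\begin{equation}
g=q+w^2(d\phi+\mathcal A)^2,
\end{equation}
where $q$, $w$ and $\mathcal A$ are a metric, a function and a one-form on the orbit space. Let $A$ be the total area of $H$. A compact Lipschitz surface, which may touch $H$ or itself, is said to enclose $H$ if it meets every path from $H$ to infinity. We call $g$ a \emph{state} of the Marder space $(c,B,L)$ if the following hold.
\begin{enumerate}
\item[(a)] The scalar curvature satisfies $R\geq0$.
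\item[(b)] $H$ is minimal and strictly outer minimising: every enclosing surface has area at least $A$, and more than $A$ if it has positive area outside $H$.
\item[(c)] The end of the orbit space has coordinates $(r,z)\in(r_0,\infty)\times\RR/L\ZZ$ such that, uniformly as $r\to\infty$, we have $w/r^{1-c}\to1$, and the components of $B^{-2}r^{2c(1-c)}q-dr^2-dz^2$ tend to zero together with their first derivatives.
\end{enumerate}
Conditions (a) and (b) are the usual hypotheses of a Riemannian Penrose inequality. The Bekenstein--Hawking entropy of a state is $A/4$. We define the entropy of the Marder space as the supremum of $A/4$ over its states. With $G$ denoting the Barnes function, $G(1+x)=\Gamma(x)G(x)$, put
\begin{equation}\label{S}
S(c,B,L)=\frac{\pi c}{4}\,\frac{\Gamma(1-c)}{\Gamma(c)}\,(2L)^{2-c}\,\big[B\,G(1+c)\,G(1-c)\big]^{1/c}.
\end{equation}

\noindent\textbf{Theorem.} \emph{Let $0<c<1$ and $B,L>0$.}
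\begin{enumerate}
\item[(i)] \emph{Every state satisfies $A/4\leq S(c,B,L)$.}
\item[(ii)] \emph{Equality is attained if and only if $B$ equals}
\begin{equation}\label{B0}
B_0=\frac{(2L)^{-c^2}}{G(1+c)\,G(1-c)} .
\end{equation}
\emph{The state attaining it is the periodic Schwarzschild space with one horizon, and is unique up to the angle $\alpha$ in the identification $(z,\phi)\sim(z+L,\phi+\alpha)$. It is a fixed point of the modified RF, with $f=0$ on $H$ and $f/r^c\to1$.}
\item[(iii)] \emph{For every $B$, the supremum of $A/4$ over all states is exactly $S(c,B,L)$.}
\end{enumerate}

\section*{The Diffusivity function of a periodic system of rods:}
Let $E\subset\RR/L\ZZ$ be a finite union of closed arcs (rods) of total length $cL$, and let $E'$ be its complement. We use the same letters for their lifts to $\RR$. The Newtonian potential of the rods, with line density $\frac12$, is
\begin{equation}
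U(\rho,z)=-\frac12\int_{E\cap[0,L]}\mathcal N(\rho,z-z')\,dz',
\end{equation}
$$\mathcal N(\rho,z)=\lim_{N\to\infty}\Big[\sum_{|j|\leq N}\frac1{\sqrt{\rho^2+(z+jL)^2}}-\frac2L\ln(2NL)\Big].$$
Below, $\nabla$ and $\Delta$ are the flat operators in two dimensions. We have $\nabla\cdot(\rho\nabla U)=0$. Poisson summation gives $\mathcal N=-\frac2L\ln\rho+\frac4L\sum_{j\geq1}K_0(2\pi j\rho/L)\cos(2\pi jz/L)$, so $U-c\ln\rho$ and its derivatives decay exponentially as $\rho\to\infty$. Put
\begin{equation}\label{P}
\psi_0=\ln\rho-U,\qquad P=\rho\,\partial_\rho\psi_0=\frac12\int_{E'}\frac{\rho^2\,dz'}{(\rho^2+(z-z')^2)^{3/2}},
\end{equation}
where the integral runs over the whole lift. Then $0\leq P\leq1$ and $\int_0^LP\,dz=(1-c)L$.

On the axis, $L\,\mathcal N(0,Lx)=\Theta(x)-2\ln2L$ for $0<x<1$, where $\Theta(x)=-\Psi(x)-\Psi(1-x)$ and $\Psi=\Gamma'/\Gamma$. For the single rod $E=[0,cL]$ this yields
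\begin{equation}\label{Uaxis}
U(0,Lx)=c\ln2L+\frac12\ln\frac{\Gamma(x)\,\Gamma(1+c-x)}{\Gamma(x-c)\,\Gamma(1-x)},\qquad c<x<1 .
\end{equation}

We shall need the number $I(E)=L^{-1}\int_{E'}U(0,z)\,dz$, taken over one period. For a single rod, (\ref{Uaxis}) gives the value $I_*=c(1-c)\ln2L+\int_c^1\ln\Gamma-\int_0^{1-c}\ln\Gamma$. The classical formula
$$\int_0^x\ln\Gamma=\tfrac12x(1-x)+\tfrac12x\ln2\pi+x\ln\Gamma(x)-\ln G(1+x)$$
turns this into
\begin{equation}\label{Istar}
I_*=c(1-c)(\ln2L-1)+c\ln\frac{\Gamma(1-c)}{\Gamma(c)}+\ln\big[G(1+c)G(1-c)\big].
\end{equation}
For general $E$, let $X=E/L\subset\RR/\ZZ$ and $\nu(t)=|(X+t)\setminus X|$. Then
$$I(E)=c(1-c)\ln2L-\int_0^{1/2}\Theta\,\nu\,dt .$$
The Riesz rearrangement inequality on the circle \cite{BT} says that, among sets $X$ of given length, an arc maximises the measure of $\{(x,x')\in X\times X:\operatorname{dist}(x,x')\leq t\}$. For $t\leq\frac12$ this measure is $2\int_0^t(c-\nu)$. Hence, if $\nu_*$ belongs to an arc, $\int_0^t(\nu-\nu_*)\geq0$, with equality at $t=\frac12$. Since $\Theta'<0$ on $(0,\frac12)$, an integration by parts gives
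\begin{equation}\label{riesz}
I_*-I(E)=-\int_0^{1/2}\Theta'(t)\Big(\int_0^t(\nu-\nu_*)\Big)dt\geq0 .
\end{equation}
If $E$ has $j$ components of positive length, then $\nu(t)=jt$ for small $t$. So (\ref{riesz}) is strict unless $j=1$.

For a single rod, the periodic Schwarzschild space and its diffusivity are
\begin{equation}\label{g0}
g_0=e^{-2U}\big[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\big],\qquad f=e^U,
\end{equation}
where $k_\rho=\rho(U_\rho^2-U_z^2)$, $k_z=2\rho U_\rho U_z$, and $k=0$ on $E'$. We use the following known facts \cite{MKN,FF,GeH}. The function $k$ is periodic, and (\ref{g0}) is a smooth solution of (\ref{fix}) on $\Sigma$ with $n=1$. The rod represents a totally geodesic boundary, on which $f=0$ and $|Df|$ is a constant $\kappa>0$. Near the rod, $U$ and $k$ differ by bounded functions from those of the Schwarzschild space of mass $m=cL/2$. The horizon area is $16\pi m^2e^{-2u_0}$, where $u_0$ is the value of $U-U_{\rm Schw}$ at either end of the rod.

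On the axis $U_{\rm Schw}=\frac12\ln\frac{x-c}{x}$, so (\ref{Uaxis}) gives $e^{2u_0}=(2L)^{2c}\,\Gamma(1+c)/\Gamma(1-c)$. The area is therefore, in agreement with \cite{FF},
\begin{equation}\label{A0}
A_0=\pi c\,\frac{\Gamma(1-c)}{\Gamma(c)}\,(2L)^{2-2c}.
\end{equation}
The function $k-c^2\ln\rho$ tends exponentially to a constant, which we call $\ln B_0$. Its value (\ref{B0}) will be derived later. Thus $g_0$ satisfies (a) and (c) with $r=\rho$ and $B=B_0$.

To check (b), note that (\ref{fix}) and Bochner's formula give
$$D^2|Df|^2-f^{-1}D^\mu f\,D_\mu|Df|^2=2|D_\mu D_\nu f|^2\geq0,$$
while $|Df|=O(\rho^{-(1-c)^2})$ at infinity. By the strong maximum principle, $|Df|<\kappa$ off $H$. The closed two-form $\Omega=\kappa^{-1}{*df}$ is thus the area form on $H$, and has norm less than one elsewhere. The divergence theorem, applied outside an enclosing surface, gives (b). So $g_0$ is a state.

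\section*{Reduction to the orbit space:}
Now let $g$ be any state. In a conformal coordinate $\zeta$ on the orbit space, write $w^2q=e^{2\sigma}|d\zeta|^2$ and $\psi=\ln w$. The formula $R=2K_q-2w^{-1}\Delta_qw-\frac12w^2|d\mathcal A|^2$ becomes
\begin{equation}\label{constraint}
\mathcal R:=-\Delta\sigma-|\nabla\psi|^2=\tfrac12e^{2\sigma-2\psi}\big(R+\tfrac12w^2|d\mathcal A|^2\big)\geq0 .
\end{equation}
A curve generates a surface of area $2\pi\int e^\sigma|d\zeta|$. In particular the profile of $H$ is a geodesic of $w^2q$.

We first continue the space behind $H$, by a warped product of the kind used in \cite{MS}. By (b), each component of $H$ is stable. The first eigenfunction $u>0$ of its stability operator is rotationally invariant, and (a) and the Gauss equation give $-\Delta_Hu+K_Hu\geq0$. Attach to the component a half cylinder $s\leq0$ with the metric $u^2ds^2+g_H$. Its scalar curvature is $2(K_H-\Delta_Hu/u)\geq0$. After a rescaling of $u$, its orbit space is the half strip $s\leq0$, $0\leq\theta\leq\pi$, with $q=u^2(ds^2+d\theta^2)$ and with $w$ comparable to $\sin\theta$.

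Call the enlarged orbit space $Q$. Its metric $q$, reflected across the axis, is Lipschitz. It therefore has $C^1$ isothermal coordinates with a continuous positive conformal factor. Add a point $p_j$ at the far end of each strip, using the coordinate $e^{s+i\theta}$. By (c) the remaining end is conformally a puncture. Uniformisation then identifies $Q\cup\{p_j\}$ with $\overline\HH/L\ZZ$, where $\HH=\{\xi=x+iy:y>0\}$ and the $p_j$ are real. Write $w^2q=W^2|d\xi|^2$. We record four properties.

First, $W/y$ and $w/y$ extend as continuous positive functions to the real axis away from the $p_j$. Smoothness of the axis, and the form of the strips, give
\begin{equation}\label{axis}
\frac Wy=\Big(\frac wy\Big)^2\ \text{ on } y=0,\qquad\quad W\geq\frac{y}{C|\xi-p_j|^2}\ \text{ near } p_j .
\end{equation}

Second, the seams contribute no singular term to (\ref{constraint}). A seam is a geodesic of $w^2q$ from both sides, so in Gaussian coordinates this metric is $C^{1,1}$ away from the axis. The harmonic function $y$ then has three derivatives in $L^p_{\rm loc}$ for every finite $p$, and $\ln W=-\ln|dy|_{w^2q}$ has two. Hence (\ref{constraint}) holds across the seams, and $\ln W$ is superharmonic.

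Third, every piecewise smooth closed curve $\gamma$ going once round $\HH/L\ZZ$ satisfies
\begin{equation}\label{cross}
2\pi\int_\gamma W|d\xi|\geq A .
\end{equation}
Indeed, the projection $(s,\theta)\mapsto(0,\theta)$ of the strips does not increase lengths in $w^2q$, and it takes $\gamma$ to the profile of an enclosing surface.

Fourth, as $y\to\infty$,
\begin{equation}\label{asym}
\ln W=\ln B+(1-c)^2\ln y+o(1),\qquad \ln w=(1-c)\ln y+o(1).
\end{equation}
To see this, orient $Q$ by the coordinate $z+ir$ of (c), and consider the maps $\xi(\,\cdot+iT)-\xi(iT)$ as $T\to\infty$. They are uniformly quasiconformal and fix $0$ and $L$, and their Beltrami coefficients tend to zero in $C^1_{\rm loc}$. Any limit is an injective entire function fixing $0$ and $L$, hence the identity. The convergence is $C^1$ by the Schauder estimates. So the differential of $\xi$ tends to the identity, $y/r\to1$, and (c) gives (\ref{asym}).

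\section*{Choice of the Weyl coordinates:}
We now look for a region of $Q$ whose boundary, in a conformal coordinate $\zeta=z+i\rho$, consists of pieces of the axis and of rods of total length exactly $cL$. From here on $z$ means $\re\zeta$. Put
\begin{equation}
\lambda=\frac{A}{2\pi cL}.
\end{equation}
Let $F:\HH\to\HH$ be holomorphic and injective, with $F(\zeta+L)=F(\zeta)+L$ and with $1/F'$ bounded. Set
$$\sigma=\ln\big(W(F)\,|F'|\big),\qquad\psi=\ln w(F).$$
These functions satisfy (\ref{constraint}). Let $E\subset\RR/L\ZZ$ be a union of $n$ closed arcs with disjoint interiors, single points being allowed. Let $Z$ be the set of their endpoints and $E'$ the complement of $E$. For a small $\delta>0$, to be fixed presently, we call $(F,E)$ a \emph{cut} if
\begin{enumerate}
\item[(C1)] $\im F\to0$ at each point of $E'$, and $|E|\leq cL$;
\item[(C2)] $F$ omits the half discs $|\xi-p_j|<\delta$;
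\item[(C3)] $\liminf\sigma\geq\ln\lambda$ at each point of $E\setminus Z$.
\end{enumerate}

\noindent\textbf{Lemma.} \emph{There is a cut with $|E|=cL$.}

\medskip\noindent\emph{Step 1: a cut exists.} Let $F$ map onto the complement of the closed half discs, and let $E$ correspond to the semicircles. The corners are right angles, so $1/F'$ is bounded. By the maximum principle, $\rho=\im F^{-1}$ is at most $y(1-\delta^2/|\xi-p_j|^2)$. Hence $1/|F'|\leq2y/\delta$ on the semicircles. It follows that $|E|\leq4n\delta$ and, by (\ref{axis}), that $e^\sigma\geq1/(2C\delta)$ on $E\setminus Z$. We fix $\delta$ so small that this is a cut.

\medskip\noindent\emph{Step 2: uniform estimates.} In what follows the constants $C$ do not depend on the cut. The Herglotz representation reads
\begin{equation}\label{herg}
\im F=\rho\Big(1+\int\frac{d\mu(t)}{|t-\zeta|^2}\Big),\qquad F'=1+\int\frac{d\mu(t)}{(t-\zeta)^2}.
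\end{equation}
Here $\mu\geq0$ is periodic and supported on $E$, and the constant $1$ is forced by the period. Thus $F$ extends across $E'$, and there $F'\geq1+|\mu|/L^2$, where $|\mu|$ is the mass in one period. Since $F$ is injective on $\HH$, it maps $E'$ injectively into $\RR/L\ZZ$. As $|E'|\geq(1-c)L$, we get $|\mu|\leq L^2/(1-c)$.

Consequently $\im F\leq C$ on the line $\rho=1$, and by injectivity also below that line. Let $D$ be the distance from $\zeta$ to $E$. Using (C2) and (\ref{herg}), we have for $\rho\leq1$
\begin{equation}\label{comp}
\frac1C\leq\frac{W(F)}{\im F},\ \frac{w(F)}{\im F}\leq C,\qquad 1\leq\frac{\im F}{\rho}\leq\frac C{D^2}.
\end{equation}
In particular $W(F)\leq C$ there. The bounded function $1/|F'|$ has upper limit at most $1$ on $E'$, and at most $C/\lambda$ on $E\setminus Z$. Therefore
\begin{equation}\label{low}
|F'|\geq1/C\ \text{ in }\HH,\qquad \sigma\geq\ln\rho-C\ \text{ for }\rho\leq1 .
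\end{equation}

Put $d(z)=\min\{1,\operatorname{dist}(z,Z)\}$. Take $z\in E\setminus Z$ and a half disc of radius $d_1<d(z)$ about $z$. On its semicircle, $\rho=\frac12d_1|1-(\zeta-z)^2/d_1^2|$. Let $\omega$ be the harmonic measure of this semicircle. Since $\sigma$ is superharmonic, (C3) and (\ref{low}) give
$$\sigma\geq\ln\lambda+\ln\big|1-(\zeta-z)^2/d_1^2\big|-C(1+|\ln d_1|)\,\omega$$
in the half disc. At $z+i\rho$ we have $\omega\leq2\rho/d_1$. Letting $d_1\to d=d(z)$, we find
\begin{equation}\label{star}
\sigma(z+i\rho)\geq\ln\lambda-C(1+|\ln d|)\frac\rho d\qquad(z\in E,\ \rho<d).
\end{equation}

Now take a sequence of cuts, with $0\leq\re F(i)\leq L$. Along a subsequence the arcs, the measures and the maps converge. The limit map is injective by Hurwitz's theorem. It inherits (C1), (C2), (\ref{low}) and (\ref{star}), and hence (C3). So there is a cut for which $|E|$ is largest. We fix this cut and suppose, for a contradiction, that $|E|<cL$.

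\medskip\noindent\emph{Step 3: a local variation.} Let $J\subset E\setminus Z$ be compact and let $0<\eta<1$. We claim that, for all small $\varepsilon$ and all $z_0\in J$,
\begin{equation}\label{box}
\min_{K}e^\sigma<\frac{\lambda}{1-\eta},\qquad K=\{|z-z_0|\leq\varepsilon,\ \ \eta^2\varepsilon/3\leq\rho\leq2\varepsilon\}.
\end{equation}
To prove this, rescale and translate so that $L=\pi$ and $z_0=0$. The equation $\cos\Lambda=\cos\zeta/\cos\varepsilon$ defines the conformal map $\Lambda$ of $\HH$ onto $\HH$ minus vertical slits at the points of $\pi\ZZ$. It satisfies
$$\Lambda(\zeta+\pi)=\Lambda(\zeta)+\pi,\qquad\Lambda'=\Big(1-\frac{\sin^2\varepsilon}{\sin^2\zeta}\Big)^{-1/2},\qquad\re\Lambda'>0 .$$
Put $\Phi=(1-\eta)\zeta+\eta\Lambda$. As $\re\Phi'>1-\eta$, this is an injective map of $\HH$ into itself with $1/\Phi'$ bounded. The map $F\circ\Phi$ has $\tilde\sigma=\sigma\circ\Phi+\ln|\Phi'|$.

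Suppose that (\ref{box}) fails. We check (C3) for $F\circ\Phi$, with $\Phi^{-1}(Z)$ as the new set of endpoints. On $(\varepsilon,\pi-\varepsilon)$ the map $\Phi$ is real and $\Phi'>1$, so (C3) is inherited from $F$. On $[-\varepsilon,\varepsilon]$ we have
$$\Lambda=i\,\operatorname{arsinh}\frac{\sqrt{\sin^2\varepsilon-\sin^2z}}{\cos\varepsilon},\qquad|\Lambda'|=\frac{|\sin z|}{\sqrt{\sin^2\varepsilon-\sin^2z}},\qquad|\Phi'|\geq\max\{1-\eta,\ \eta|\Lambda'|\}.$$
Where $\eta|\Lambda'|\leq2$, we have $\sin^2\varepsilon-\sin^2z\geq\frac15\eta^2\sin^2\varepsilon$. Then $\Phi(z)\in K$, and so $\tilde\sigma\geq\ln\lambda$. On the rest of the interval, including its ends, $|\Phi'|>2$. This suffices, because (\ref{star}) gives $e^\sigma\geq\lambda/2$ within distance $3\varepsilon$ of $z_0$ when $\varepsilon$ is small.

The new complement $\Phi^{-1}(E')$ is strictly shorter than $E'$. The difference tends to zero with $\varepsilon$, uniformly for $z_0\in J$. For small $\varepsilon$ we have therefore produced a cut with larger $|E|$, which is impossible. This proves (\ref{box}).

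\medskip\noindent\emph{Step 4: the contradiction.} Take $\eta=\frac12$. The box $K$ contains $z_0+i\varepsilon$ and has a fixed hyperbolic diameter. By Koebe's distortion theorem, Harnack's inequality for $\im F$, and (\ref{comp}), the oscillation of $\sigma$ on $K$ is bounded. So (\ref{box}) shows that $e^{\sigma(z+i\varepsilon)}$ is bounded for $z\in J$ and small $\varepsilon$.

The functions $F$ and $1/F'$ have finite non-tangential limits almost everywhere, and those of $1/F'$ are almost everywhere non-zero. Thus $e^\sigma$ also has such limits. By (\ref{box}), with $\eta$ arbitrarily small, they are at most $\lambda$ on $J$. Hence
\begin{equation}\label{len}
\lim_{\varepsilon\to0}\int_Je^{\sigma(z+i\varepsilon)}dz\leq\lambda|J| .
\end{equation}

Let $\ell(t)$ be the Euclidean length of the image under $F$ of the semicircle of radius $t$ about a point of $Z$. By the Cauchy--Schwarz inequality, $\int_0^1\ell(t)^2dt/t$ is at most $\pi$ times the area of the image of the unit half disc, which is finite. So $\ell(t)$ is arbitrarily small for suitable small $t$. Choose such a semicircle about each point of $Z$. Apply (\ref{cross}) to the image of the line $\rho=\varepsilon$, diverted along these semicircles, and let $\varepsilon\to0$. The parts over $E'$ contribute nothing in the limit, since $W$ vanishes on the axis. The semicircles contribute arbitrarily little, since $W(F)\leq C$. By (\ref{len}) we obtain $A\leq2\pi\lambda|E|$, that is, $|E|\geq cL$. This contradiction proves the Lemma.

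\section*{The bound on the horizon area:}
Take the cut given by the Lemma, and let $U$, $\psi_0$ and $P$ belong to its set $E$. Define
\begin{equation}
M(\rho)=\int_0^L\big[\sigma-\rho\,\partial_\rho\sigma-(2\psi-\psi_0)P\big]dz .
\end{equation}
From $\nabla\cdot(\rho\nabla\psi_0)=0$ and (\ref{constraint}) we get
\begin{equation}\label{mono}
\frac{dM}{d\rho}=\int_0^L\rho\big[-\Delta\sigma-\nabla(2\psi-\psi_0)\cdot\nabla\psi_0\big]dz=\int_0^L\rho\big[\mathcal R+|\nabla(\psi-\psi_0)|^2\big]dz\geq0 .
\end{equation}
So $M$ has limits, possibly infinite, at $0$ and at $\infty$. We evaluate them by l'Hospital's rule, applied to $a=(a/\rho)/(1/\rho)$. If $a-\rho a'$ has a limit as $\rho\to0$, then $a$ has the same limit. The same is true as $\rho\to\infty$ if $a$ is bounded there.

By (\ref{herg}), $\im F=\rho+O(1)$ and $F'\to1$ at infinity. Thus (\ref{asym}) holds for $\sigma$ and $\psi$, with $\rho$ in place of $y$. The function $a=\int\sigma\,dz-(1-c)^2L\ln\rho$ tends to $L\ln B$, and $M=a-\rho a'-(1-c)^2L+o(1)$. Hence
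\begin{equation}\label{Minf}
M(\infty)=L\ln B-(1-c)^2L .
\end{equation}

Near $\rho=0$ we write instead $M=a-\rho a'-b-(1-c)L$, where now
$$a=\int_E\sigma\,dz+\int_{E'}(\sigma-\ln\rho)\,dz,\qquad b=\int_0^L\big[2(\psi-\ln\rho)+U\big]P\,dz .$$
On $E'$ the function $\psi-\ln\rho$ has a limit $\beta(z)$, and $\sigma-\ln\rho\to2\beta$ by (\ref{axis}).

By (\ref{comp}) and the definition of $U$, the bracket in $b$ is $O(1+|\ln D|)$. Over $E'$ we have $D\geq d$ and $P\to1$. Over $E$ we have $D=\rho$, and $P\leq\min\{1,\rho^2/d^2\}$ by (\ref{P}). The integrand is therefore dominated by the integrable function $C(1+|\ln d|)$, and
$$b\to\int_{E'}2\beta\,dz+L\,I(E).$$
By (\ref{low}) and (\ref{star}), both integrands in $a$ are at least $-C(1+|\ln d|)$. Fatou's lemma and (C3) give
$$\liminf a\geq cL\ln\lambda+\int_{E'}2\beta\,dz .$$
The unknown function $\beta$ cancels, and we are left with
\begin{equation}\label{M0}
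M(0)\geq cL\ln\lambda-L\,I(E)-(1-c)L .
\end{equation}

From (\ref{S}) and (\ref{Istar}) one has $\ln B+c(1-c)+I_*=c\ln\frac{4S}{2\pi cL}$. Integrating (\ref{mono}) and using (\ref{Minf}) and (\ref{M0}), we arrive at
\begin{equation}\label{main}
c\ln\frac{4S}{A}\ \geq\ \big[I_*-I(E)\big]+\frac1L\int_0^\infty\!\!\int_0^L\rho\big[\mathcal R+|\nabla(\psi-\psi_0)|^2\big]dz\,d\rho .
\end{equation}
Both terms on the right are non-negative, by (\ref{riesz}) and (\ref{constraint}). This proves (i).

\section*{Application to the fixed points of the modified RF:}
\emph{The fixed point attains the bound.} Consider $g_0$ in its own Weyl coordinates, with orbit metric $q_0$ and $w_0=e^{\psi_0}$. Here $\sigma$ is $\sigma_0=k-2U+\ln\rho$ and $\mathcal R=0$, so $M$ is constant. Since $\rho=fw_0$, the function $e^{\sigma_0}=w_0/|d\rho|_{q_0}$ takes on the rod the constant value
\begin{equation}\label{kappa}
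\frac1\kappa=\lambda_0:=\frac{A_0}{2\pi cL}.
\end{equation}
Near the rod, let $(\bar r,\vartheta)$ be Schwarzschild coordinates, so that $\rho=\sqrt{\bar r(\bar r-2m)}\sin\vartheta$ and $z-m=(\bar r-m)\cos\vartheta$. Then $e^{\sigma_0}$ is comparable to its Schwarzschild value
$$\frac{\bar r^2\sin\vartheta}{\sqrt{\bar r(\bar r-2m)+m^2\sin^2\vartheta}} .$$
Over $E$ we have $\sin^2\vartheta\geq d/m$, and over $E'$ we have $\bar r-2m\geq d$. Both integrands in $a$ are thus $O(1+|\ln d|)$. Dominated convergence now replaces Fatou's lemma, and (\ref{M0}) is an equality. Hence $A_0=4S(c,B_0,L)$. Comparison with (\ref{A0}) gives the value (\ref{B0}) of $B_0$. For any $B$ we then have
\begin{equation}\label{scale}
4S(c,B,L)=A_0\,(B/B_0)^{1/c}.
\end{equation}

\medskip\noindent\emph{No other state attains it.} Suppose that $A=4S$. By (\ref{main}), $E$ consists of one rod $E_0$ and possibly some isolated points, $\mathcal R=0$, and $\psi-\psi_0$ is constant. The constant is zero by (\ref{asym}). Translate $\zeta$ so that $E_0$ is the rod of $g_0$. Then $h=\sigma-\sigma_0$ is harmonic. By (\ref{scale}), its limit at infinity is $\ln(B/B_0)=c\ln(\lambda/\lambda_0)$.

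Since $\psi=\psi_0$, we have $|dw_0|_{q_0}=e^{h}\,|dw|_q\circ F$. Let $\zeta$ tend to a real point which is not interior to $E_0$. Then $w(F)=w_0\to0$, so $F(\zeta)$ approaches a compact part of the axis, and both norms tend to one. Thus $h\to0$ at all such points, including the two ends of $E_0$. Near interior points of $E_0$ the function $w(F)$ is bounded away from zero, so $h$ is bounded below by (\ref{comp}) and (\ref{low}). Moreover $\liminf h\geq\ln(\lambda/\lambda_0)$ on $E_0\setminus Z$.

Let $\omega_0$ be the harmonic measure of $E_0$, which tends to $c$ at infinity. By the minimum principle, $h-\omega_0\ln(\lambda/\lambda_0)\geq0$. This function vanishes at infinity, which is a removable interior point in the coordinate $e^{2\pi i\zeta/L}$. It therefore vanishes identically. But $h$ has a limit at the ends of $E_0$, while $\omega_0$ has none. So $\lambda=\lambda_0$, $B=B_0$ and $h=0$.

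Thus $F$ is an isometry of $(q_0,w_0)$ into $Q$. It extends continuously to the boundary, and $\gamma=F(E_0)$ has length at most $A/2\pi$ in $w^2q$. The boundary of $F(\HH)$ lies in the union of $\gamma$ and the axis, so $\gamma$ separates all the $p_j$ from infinity. Projecting the strips as in (\ref{cross}), we get an enclosing surface of area at most $A$. By (b), $\gamma$ lies in the closed strips. Being connected, it lies in one of them, and so $n=1$.

Equality of the lengths forces $\gamma$ to be a segment $s=s_0\leq0$, and $F(\HH)$ is the region outside it. If $s_0<0$, then $g_0$ would contain an enclosing surface of area $A_0$ disjoint from its horizon, contrary to (b) for $g_0$. So $s_0=0$. Finally, $\mathcal R=0$ gives $d\mathcal A=0$, which leaves only the angle $\alpha$ free. This proves (ii).

\medskip\noindent\emph{The bound is sharp for every $B$.} We deform $g_0$ slowly, far from the horizon. Put $t=\ln\rho$ and
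$$g=e^{2(h-v)}q_0+e^{2v}w_0^2\,d\phi^2,$$
where $h$ and $v$ are now functions of $t$. Then $\sigma=\sigma_0+h$ and $\psi=\psi_0+v$, so
\begin{equation}\label{def}
\rho^2\mathcal R=h_t-h_{tt}-2Pv_t-v_t^2 .
\end{equation}
Choose a smooth $\varphi$ supported in $[1,2]$ with integral one. Choose a smooth $\chi$, with $0\leq\chi\leq1$, supported in $[\frac12,3]$ and equal to one on $[1,2]$. For large $T$, set $\epsilon=T^{-1/2}\int\chi$ and $p=[\epsilon-(1-c)\ln(B/B_0)]/c$. Define $h$ and $v$ by
$$h_t=\frac pT\,\varphi\Big(\frac tT\Big),\qquad2(1-c)v_t=h_t-T^{-3/2}\chi\Big(\frac tT\Big),$$
with $h=\ln(B/B_0)$ and $v=0$ for $t\geq3T$. Then (c) holds with the parameters $(c,B,L)$.

Since $P-(1-c)$ is exponentially small, the right side of (\ref{def}) is at least $(T^{-3/2}-CT^{-2})\chi(t/T)$. So (a) holds for large $T$. For $t\leq T/2$ one finds
$$h=2v=h_0:=\frac{\ln(B/B_0)-\epsilon}{c},$$
so there $g=e^{h_0}g_0$, which is smooth and has a minimal boundary. In this region the closed form $e^{h_0}\Omega$ has norm less than one off $H$. The same is true for $t\geq T/2$ when $T$ is large, because $h$ and $v$ are bounded independently of $T$ and $|Df|\to0$. So (b) holds, and $g$ is a state. By (\ref{scale}) its area is $e^{h_0}A_0=4S\,e^{-\epsilon/c}$, which tends to $4S$ as $T\to\infty$. This proves (iii).

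\section*{Conclusion:}
Within the class of axisymmetric states, a Marder space of finite height has the entropy (\ref{S}) for every $0<c<1$. This answers the question left open in \cite{CB}, and the value $c=\frac12$ plays no special role. Neither staticity nor the vacuum equations were assumed of the states. A state of maximal entropy nevertheless has to be a fixed point of the modified RF, and its diffusivity approaches the function $r^c$ found in \cite{CB}. The existence of such a state also fixes the relation (\ref{B0}) between $B$, $c$ and $L$.

The entropy has the expected thermodynamic form. If $\mathcal E=\frac14L\ln B$ is taken as the energy, then (\ref{S}) and (\ref{kappa}) give $\partial S/\partial\mathcal E=4S/(cL)=2\pi/\kappa$ at the fixed point, which is the inverse Hawking temperature. At fixed $c$ and $B$ the entropy grows as $L^{2-c}$. It is therefore not extensive, and the entropy per unit length diverges as $L\to\infty$.

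The proof uses rotational symmetry in an essential way, and we do not know whether the bound holds without it. We have also not studied whether solutions of (\ref{flow}) converge to the maximising state.

\begin{thebibliography}{50}
\bibitem{SR} J. Samuel and S. Roy Chowdhury; Class. Quantum Grav. \textbf{24}, F47, 2007. [arXiv:0711.0428].
\bibitem{RPI} G. Huisken and T. Ilmanen; J. Differential Geom. \textbf{59}, 353, 2001.
H. L. Bray; J. Differential Geom. \textbf{59}, 177, 2001.
\bibitem{CB} S. Chatterjee and N. Banerjee; \emph{Modified Ricci flow and asymptotically non-flat spaces}, arXiv:1304.2125.
\bibitem{Ma} L. Marder; Proc. R. Soc. A \textbf{244}, 524, 1958.
\bibitem{MKN} R. C. Myers; Phys. Rev. D \textbf{35}, 455, 1987.
D. Korotkin and H. Nicolai; arXiv:gr-qc/9403029.
\bibitem{FF} A. V. Frolov and V. P. Frolov; Phys. Rev. D \textbf{67}, 124025, 2003. [arXiv:hep-th/0302085].
\bibitem{Re} M. Reiris; arXiv:1806.00818 and arXiv:1806.00819.
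\bibitem{RP} M. Reiris and J. Peraza; arXiv:1904.12167.
\bibitem{Br} D. R. Brill; Ann. Phys. \textbf{7}, 466, 1959.
\bibitem{GH} G. W. Gibbons and G. Holzegel; arXiv:gr-qc/0606116.
P. T. Chru\'sciel and L. Nguyen; arXiv:1102.1175.
M. Khuri, B. Sokolowsky and G. Weinstein; arXiv:1902.00501.
\bibitem{OA} OpenAI; \emph{The Kerr--Newman Penrose Inequality for Axisymmetric Electrovacuum Exteriors}, preprint, github.com/openai/math, October 2026.
\bibitem{Be} A. Beurling; Acta Math. \textbf{90}, 117, 1953.
F. Bauer, D. Kraus, O. Roth and E. Wegert; arXiv:0906.3139.
\bibitem{BT} A. Baernstein II and B. A. Taylor; Duke Math. J. \textbf{43}, 245, 1976.
\bibitem{GeH} R. Geroch and J. B. Hartle; J. Math. Phys. \textbf{23}, 680, 1982.
\bibitem{MS} C. Mantoulidis and R. Schoen; Class. Quantum Grav. \textbf{32}, 205002, 2015.
\end{thebibliography}
\end{document}
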